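\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\Tmod}{\mathfrak{T}_{\rm mod}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
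\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Multiplicities of modular Galois extensions]{Multiplicities of modular
Galois extensions and the Eisenstein ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\chi$ be a mod $p$ Galois character of a totally real field $F$, let $n$ be
the dimension of the Selmer group $H^1_\Sigma(F,\chi^{-1})$, and let $d$ be the
number of its lines that come from cusp forms of a fixed weight and level. A theorem of
Berger and Klosin asserts, under two hypotheses on Selmer groups, that $d>n$
whenever the Eisenstein ideal $J$ is not principal. We show that this is false as
stated, by an explicit example and an infinite family over $\bfQ$. Under the same
hypotheses we give a short proof that the inequality holds when the lines are
counted with multiplicity. A line has multiplicity one exactly when the image of
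$J$ in its Hecke algebra is principal.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, $F$ a totally real field and $\Sigma$ a finite set of
primes of $F$ including those above $p$. Let $E$ be a $p$-adic field with valuation
ring $\Oo$ and residue field $\bfF$, and let $\chi$ be an $\bfF$-valued Galois
character unramified outside $\Sigma$, with its natural lift $\tilde\chi$ (see
section \ref{setup} for the standing assumptions). The lines in the Selmer group
$H:=H^1_\Sigma(F,\chi^{-1})$ classify the non-split Fontaine--Laffaille extensions
\[
0\to\bfF\to\tau\to\bfF(\chi)\to0
\]
unramified outside $\Sigma$. Fix a weight and a level, and call $\tau$
\emph{modular} if it is the reduction of a lattice in the Galois representation of
a cuspidal eigenform of that weight and level. Write $\Tmod$ for the set of modular
lines and $n$ for $\dim_\bfF H$.

Let $\bfT$ be the local cuspidal Hecke algebra and $J$ its Eisenstein ideal. The
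main theorem of Berger and Klosin \cite[Theorem 4.8]{BK19}\footnote{Statements and
numbering are those of the arXiv version of October 2018.} asserts that
$\#\Tmod>n$ if
\begin{itemize}
\item[(A)] $\#H^1_\Sigma(F,\tilde\chi^{-1}\otimes E/\Oo)\le\#\bfT/J$,
\item[(B)] $\dim_\bfF H^1_\Sigma(F,\chi)=1$,
\item[(C)] $J$ is not principal.
\end{itemize}
Their Corollary 5.8 is the version over $\bfQ$ with one auxiliary prime in the
level, where (A) is a theorem.

We set out to simplify the proof of this result. \emph{We do not prove it as
stated, because it is false.} For $p=5$, weight $4$ and level $42$, hypotheses
(A)--(C) hold and $\#\Tmod\le n=2$ (Theorem \ref{ex1}). The same happens for $p=5$,
weight $2$, the character of $\bfQ(\sqrt{26})$ and level $104\ell^m$, for all
$m\ge1$ and all $\ell$ in a set of primes of positive density (Theorem \ref{ex2}).
This family also contradicts \cite[Corollary 5.8]{BK19}.

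What we prove instead has exactly the same hypotheses. Let $\bfT_\tau$ be the
quotient of $\bfT$ acting on the eigenforms that give rise to $\tau$, and let
$J_\tau$ be the image of $J$ in it. All high powers of $J_\tau$ have the same
minimal number of generators, which we call the \emph{multiplicity} $e_\tau$.
Theorem \ref{main} says that (A)--(C) imply
\[
\sum_{\tau\in\Tmod}e_\tau>n .
\]
One has $e_\tau=1$ if and only if $J_\tau$ is principal. So we recover $\#\Tmod>n$
whenever all the $J_\tau$ are principal. In \cite{BK19} this principality is
claimed to follow from (B), and our examples show that it does not (see Remark
\ref{gap}).

The proof consists of counting the generators of $J^2$ twice. Hypotheses (A) and
(B) force $J$ to need $n$ generators and $J^2$ to need $1+2+\dots+n$. On the other
hand, if $e=\sum e_\tau$, then $\sum_{j\le e}\max(1,j-3)$ elements suffice for
$J^2$. The tools are $2\times2$ matrices, basic Fontaine--Laffaille theory and the
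Wiles--Lenstra numerical criterion. The argument of \cite{BK19} rests on the
modular basis theorem of \cite{BK15}, the congruence results of \cite{BKK14} and
Urban's lattice construction. We need none of these, and we assume no result of
\cite{BK19}. In particular the weaker bound $\#\Tmod\ge n$ of \cite{BK15} is
neither used nor decided here.

Several ingredients are well known. Extracting cohomology classes from matrix
entries goes back to Ribet \cite{Rib76} and Mazur--Wiles \cite{MW84}, and we use it
in the form given by Bella\"iche and Chenevier \cite[\S1.5]{BC09}. The numerical
criterion was applied at an Eisenstein point by Skinner and Wiles \cite{SW97},
Calegari and Emerton \cite{CE05}, and Wake and Wang-Erickson \cite{WWE20}. For
cohomological results on generators of Eisenstein ideals see \cite{WWE21} and
\cite{Deo}. The ring $S$ of section \ref{rings} is the classical blow-up of $J$, as
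in Lipman \cite{Lip71}.

The paper is arranged as follows. Section \ref{setup} fixes notation. Sections
\ref{red} and \ref{rings} contain the two counts and make up the whole proof of
Theorem \ref{main}. In section \ref{FQ} we verify (A) over $\bfQ$, and in section
\ref{examples} we construct the counterexamples.

\section{Setup}\label{setup}

Our standing assumptions are those of \cite{BK19}. The prime $p>2$ is unramified in
$F$ and does not divide its class number, and no $\fq\in\Sigma$ has
$N\fq\equiv1\pmod p$. We write $G_\Sigma$ for the Galois group of the largest
extension of $F$ unramified outside $\Sigma$ and infinity, and $D_\fq\supset I_\fq$
for decomposition and inertia groups. Let $\varpi$ be a uniformizer of $\Oo$ and
$\epsilon$ the $p$-adic cyclotomic character. Fix $k$ with $2\le k\le p-1$ and a
character $\psi:G_\Sigma\to\bfF^\times$ unramified above $p$, with Teichm\"uller
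lift $\tilde\psi$. Put
\[
\chi=\psi\ov\epsilon^{k-1},\qquad \tilde\chi=\tilde\psi\epsilon^{k-1},\qquad
W=\tilde\chi^{-1}\otimes E/\Oo .
\]
Note that $\chi$ is ramified at every $\fp\mid p$. The minimal number of generators
of an ideal $I$ in a local ring is denoted by $\nu(I)$.

\subsection{Fontaine--Laffaille representations}
Call a finite $\Oo[G_\Sigma]$-module \emph{Fontaine--Laffaille} if at each
$\fp\mid p$ it lies in the essential image of the Fontaine--Laffaille functor for
the weights $0,\dots,p-2$, where $\epsilon$ has weight $1$. We use three standard
consequences of the theory (\cite{FL82}, \cite[\S2.4.1]{CHT08}).
\begin{itemize}
\item[(F1)] Every finite subquotient of a representation that is crystalline above
$p$ with weights in $[0,p-2]$ is Fontaine--Laffaille.
\item[(F2)] A Fontaine--Laffaille module with trivial Jordan--H\"older factors is
unramified above $p$.
\item[(F3)] An exact sequence $0\to X'\to X\to X''\to0$ of Fontaine--Laffaille
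modules splits over $\Oo[D_\fp]$ if the Jordan--H\"older factors of $X'$ are
trivial and those of $X''$ equal $\chi$.
\end{itemize}
For (F3), pass to covariant filtered modules. The divided Frobenius at the lower of
the two jumps is nilpotent on the submodule and bijective on the quotient, so its
Fitting decomposition gives the splitting.

\subsection{Selmer groups}
The groups $H^1_\Sigma(F,\chi)$ and $H=H^1_\Sigma(F,\chi^{-1})$ consist of the
classes in $H^1(G_\Sigma,\chi^{\pm1})$ whose associated extensions, with
constituents $1$ and $\chi$, are Fontaine--Laffaille. By (F3), $H$ is the group of
classes that are trivial on $D_\fp$ for all $\fp\mid p$. The same description holds
for the Bloch--Kato group $H^1_\Sigma(F,W)\subset H^1(G_\Sigma,W)$, whose local
condition is the image of $H^1_f(F_\fp,E(\tilde\chi^{-1}))=0$
\cite[Corollary 3.8.4]{BK90}. Since $W^{D_\fp}=0$, we get
\begin{equation}\label{tors}
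H=H^1_\Sigma(F,W)[\varpi].
\end{equation}

\subsection{The Hecke algebra}
Let $\fN$ be an ideal whose prime factors lie in $\Sigma$ and do not divide $p$.
Consider the $\Oo$-algebra generated by the $T_\fq$, $\fq\notin\Sigma$, acting on
cusp forms of parallel weight $k$, level $\Gamma_0(\fN)$ and character
$\tilde\psi$. Let $\bfT$ be its completion at the ideal generated by $\varpi$ and
the elements $T_\fq-1-\tilde\chi(\Frob_\fq)$, and let $J\subset\bfT$ be generated
by these last elements. In sections \ref{red} and \ref{rings} we assume
$\bfT\ne0$, which follows from (C). Then $\bfT=\Oo+J$ is local with maximal ideal
$\fm=(\varpi,J)$.

We take $E$ so large that $\bfT$ has finite index in $\prod_\lambda\Oo$, where
$\lambda$ runs over the eigensystems $\bfT\to\Oo$, and that $\#\bfF$ exceeds the
number of eigensystems. Enlarging $E$ to meet the second requirement affects
neither the hypotheses nor the numbers we count. The Galois representation
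$\rho_\lambda:G_\Sigma\to\GL_2(E)$ of $\lambda$ is irreducible, odd, and
crystalline above $p$ with weights $0$ and $k-1$. It satisfies
$\det\rho_\lambda=\tilde\chi$ and $\tr\rho_\lambda(\Frob_\fq)=\lambda(T_\fq)$.

\section{Ideal of reducibility and its generators}\label{red}

Fix a complex conjugation $g_\infty$. Write $\rho=\prod_\lambda\rho_\lambda$ in a
basis for which
\[
\rho(g)=\begin{bmatrix}a_g&b_g\\c_g&d_g\end{bmatrix}\in\GL_2(\bfT\otimes E),
\qquad \rho(g_\infty)=\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
\]
Let $B$ and $C$ be the $\bfT$-modules spanned by the $b_g$ and by the $c_g$. They
are lattices in $\bfT\otimes E$, since $G_\Sigma$ is compact and each
$\rho_\lambda$ is irreducible. Their product $BC$ is the ideal of reducibility.

\begin{prop}\label{gma}
One has $BC=J$ and $H^1_\Sigma(F,\chi)\ne0$. If {\rm(B)} holds, the basis can be
rescaled so that $C=\bfT$ and $B=J$. There is then an injection
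\[
\iota:\Hom_\Oo(J/J^2,E/\Oo)\hookrightarrow H^1_\Sigma(F,W),\qquad
\varphi\mapsto\bigl[g\mapsto\tilde\chi(g)^{-1}\varphi(b_g)\bigr].
\]
\end{prop}

\begin{proof}
By the Chebotarev density theorem $\tr\rho$ is $\bfT$-valued and congruent to
$1+\tilde\chi$ modulo $J$. The entries $a_g$ and $d_g$ equal
$\frac12(\tr\rho(g)\pm\tr\rho(g_\infty g))$. So they lie in $\bfT$, with
$a_g\equiv1$ and $d_g\equiv\tilde\chi(g)$ modulo $J$. The identity
\begin{equation}\label{bc}
b_gc_h=a_{gh}-a_ga_h
\end{equation}
gives $BC\subset J$. The lattices of column vectors $\mL_1=\bfT\oplus C$ and
$\mL_2=B\oplus\bfT$ are therefore $G_\Sigma$-stable, and (F1) applies to their
finite quotients.

The group $G_\Sigma$ acts on the quotient $\bfT/BC$ of $\mL_1$ through the
character $g\mapsto a_g$, which has $p$-power order. This character is unramified
above $p$ by (F2), and at the other $\fq\in\Sigma$ because
$N\fq\not\equiv1\pmod p$. By the assumption on the class number it is trivial. Then
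$\det\rho=\tilde\chi$ gives $\tr\rho\equiv1+\tilde\chi\pmod{BC}$. Hence $BC=J$.

Next consider the exact sequence
\[
0\to(C/\fm C)(\chi)\to\mL_1/\fm\mL_1\to\bfF\to0 .
\]
For each functional $\varphi$ on $C/\fm C$ it shows that $g\mapsto\varphi(c_g)$ is
a cocycle with class in $H^1_\Sigma(F,\chi)$. This cocycle vanishes at $g_\infty$.
Since $\chi(g_\infty)=-1$, the only coboundary that does so is zero. Thus the dual
of $C/\fm C\neq0$ injects into $H^1_\Sigma(F,\chi)$. Under (B), Nakayama's lemma
shows that the lattice $C$ is generated by one element, necessarily a unit of
$\bfT\otimes E$. After a diagonal conjugation $C=\bfT$, and so $B=J$.

Finally, $g\mapsto\tilde\chi(g)^{-1}b_g$ is the cocycle of the extension
\[
0\to J/J^2\to\mL_2/J\mL_2\to(\bfT/J)(\tilde\chi)\to0,
\]
which splits at each $\fp\mid p$ by (F3). So $\iota$ is well defined. It is
injective for the same reason as before, because $b_{g_\infty}=0$.
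\end{proof}

Until the end of section \ref{rings} we assume (B) and use this basis. For each
$\lambda$ choose a generator $\pi_\lambda$ of the non-zero ideal
$\lambda(J)\subset\varpi\Oo$. Define a non-zero functional on $J/\fm J$ by
\[
\ov\lambda(x)=\lambda(x)/\pi_\lambda \bmod\varpi .
\]

\begin{lemma}\label{lines}
Up to isomorphism, exactly one non-split extension $\tau_\lambda$ of $\chi$ by $1$
is a reduction of $\rho_\lambda$. Its line in $H$ is spanned by
$\iota(\ov\lambda)$. In particular $\tau_\lambda\cong\tau_{\lambda'}$ if and only
if $\ov\lambda$ and $\ov{\lambda'}$ are proportional.
\end{lemma}

\begin{proof}
A stable lattice is the sum of its two $g_\infty$-eigenspaces. So in a suitable
basis of it the off-diagonal entries are $\lambda(b_g)/z$ and $z\lambda(c_g)$ for
some $z\in E^\times$. The reduction is a non-split extension of $\chi$ by $1$
exactly when the $\lambda(b_g)/z$ generate $\Oo$, that is, when
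$z\in\pi_\lambda\Oo^\times$. Such a $z$ does give a stable lattice.
\end{proof}

Thus $\Tmod$ is the set of the $\tau_\lambda$. We now recall the numerical
criterion.

\begin{thm}[Wiles, Lenstra; {\cite[Criterion I]{dSRS97}}]\label{WL}
Let $R\to A\to\Oo$ be surjections of complete Noetherian local $\Oo$-algebras, with
$A$ finite and free over $\Oo$. Let $I_R$ and $I_A$ be the kernels of the maps to
$\Oo$, and suppose that the image $\eta_A$ of $\Ann_A(I_A)$ in $\Oo$ is non-zero.
Then $\#I_R/I_R^2\ge\#\Oo/\eta_A$, and if equality holds then $R\to A$ is an
isomorphism.
\end{thm}

\begin{prop}\label{count1}
If {\rm(A)} and {\rm(B)} hold, then $\nu(J)=n$ and $\nu(J^2)=n(n+1)/2$.
\end{prop}

\begin{proof}
Let $A=\Oo\times_{\bfT/J}\bfT$, with its projection to $\Oo$. Then $I_A=J$. As $J$
is a faithful $\bfT$-module, $\Oo/\eta_A=\bfT/J$. Write
\[
J/J^2=\bigoplus_{i=1}^r(\Oo/\varpi^{s_i})\,x_i\qquad\text{with }x_i\in J,\ s_i\ge1 .
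\]
Let $P=\Oo[[X_1,\dots,X_r]]$ and $I=(X_1,\dots,X_r)$. The map $P\to A$ sending
$X_i$ to $x_i$ is onto, and its kernel contains elements
$f_i\equiv\varpi^{s_i}X_i\pmod{I^2}$. For $R=P/(f_1,\dots,f_r)$ we have
$I_R/I_R^2\cong J/J^2$. Theorem \ref{WL}, Proposition \ref{gma} and (A) give, in
this order,
\[
\#\bfT/J\le\#J/J^2\le\#H^1_\Sigma(F,W)\le\#\bfT/J .
\]
Hence $R=A$ and $\iota$ is bijective. By \eqref{tors}, $\nu(J)=r=n$.

If $\sum h_if_i\in I^2$, then comparing linear terms shows that every $h_i$ lies in
$I$, so that $\sum h_if_i\in\varpi I^2+I^3$. Therefore
$J^2/\fm J^2=I^2/(\varpi I^2+I^3)$, which is the space of quadratic forms in $n$
variables over $\bfF$.
\end{proof}

\section{The rings $\bfT_\tau$ and their multiplicities}\label{rings}

For $\tau\in\Tmod$ let $\bfT_\tau$ and $J_\tau$ be the images of $\bfT$ and $J$ in
$\prod_{\tau_\lambda\cong\tau}\Oo$. Because $\bfF$ is large, the hyperplanes
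$\ker\ov\lambda$ do not cover $J/\fm J$. Choose $t\in J$ outside all of them, and
take $\pi_\lambda=\lambda(t)$. Then $U=t^{-1}J$ satisfies
\[
\bfT=U^0\subset U\subset U^2\subset\dots\subset\prod_\lambda\Oo .
\]
This chain stabilizes at a ring $S$. We have $\fm S=(\varpi,t)S$, and $J^m=t^mS$
for all large $m$.

\begin{lemma}\label{mult}
For large $m$ the number $e_\tau=\nu(J_\tau^m)$ is independent of $m$. It equals
$1$ if and only if $J_\tau$ is principal, and
\[
e:=\sum_{\tau\in\Tmod}e_\tau=\dim_\bfF S/(\varpi,t)S .
\]
\end{lemma}

\begin{proof}
The ring $S$ is the product of its localizations at its maximal ideals, and these
ideals are the kernels of the maps $\lambda\bmod\varpi:S\to\bfF$. Two such maps
coincide if and only if they agree on $U$, that is, $\ov\lambda=\ov{\lambda'}$.
Both functionals take the value $1$ at $t$, so by Lemma \ref{lines} this means
$\tau_\lambda\cong\tau_{\lambda'}$. Thus $S=\prod_\tau S_\tau$, where $S_\tau$ is
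the image of $S$ in $\prod_{\tau_\lambda\cong\tau}\Oo$.

For large $m$ we have $J_\tau^m=t^mS_\tau\cong S_\tau$, so
$e_\tau=\dim_\bfF S_\tau/\fm S_\tau$. If $e_\tau=1$, then $S_\tau=\bfT_\tau$ by
Nakayama's lemma, and so $J_\tau=t\bfT_\tau$. The converse is clear.
\end{proof}

\begin{lemma}\label{count2}
One has $\nu(J^2)\le\sum_{j=1}^e\max(1,j-3)$.
\end{lemma}

\begin{proof}
Let $V_j$ be the image of $U^j$ in $S/(\varpi,t)S$. Since $V_{j+1}=V_1V_j$, the
chain $\bfF=V_0\subset V_1\subset\cdots$ increases strictly until it fills the
whole space. So we can choose $w_j\in U^{j-1}$, for $1\le j\le e$, whose images form
a basis. By Nakayama's lemma over the local ring $\Oo[t]$, the elements $t^iw_j$
with $i\ge0$ span $S$ over $\Oo$.

If $i\ge\max(3,j-1)$, then $t^iw_j\in t^iU^i=J^i\subset J^3$. Hence $t^2S/J^3$ is
spanned over $\Oo$ by the $t^iw_j$ with $2\le i<\max(3,j-1)$. There are
$\sum_j\max(1,j-3)$ of these. As $\Oo$ is a principal ideal domain, the submodule
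$J^2/J^3$ needs no more generators than that. Now apply Nakayama's lemma to $J^2$.
\end{proof}

Comparing the two counts gives our main result.

\begin{thm}\label{main}
Suppose that {\rm(A)}, {\rm(B)} and {\rm(C)} hold. Then
\[
\sum_{\tau\in\Tmod}e_\tau>\dim_\bfF H^1_\Sigma(F,\chi^{-1}).
\]
If moreover every $J_\tau$ is principal, then
$\#\Tmod>\dim_\bfF H^1_\Sigma(F,\chi^{-1})$.
\end{thm}

\begin{proof}
By (C) and Proposition \ref{count1} we have $n\ge2$. If $e\le n$, then Proposition
\ref{count1} and Lemma \ref{count2} give
\[
\sum_{j=1}^nj=\nu(J^2)\le\sum_{j=1}^n\max(1,j-3)<\sum_{j=1}^nj,
\]
which is absurd. The last assertion follows from Lemma \ref{mult}.
\end{proof}

\begin{rem}\label{gap}
In \cite{BK19} the principality of $J_\tau$ is derived from Lemma 4.3 there, which
claims a lift of $\tau$ to $\GL_2(\bfT_\tau)$ with the same trace as $\rho$. Under
(B) such a lift exists if and only if $J_\tau$ is principal. Indeed, a generator of
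$J_\tau$ produces the lift by diagonal conjugation. Conversely, diagonalize
$g_\infty$ in a given lift. One of its upper right entries, say at $g$, is a unit.
The products \eqref{bc} depend only on the trace and generate $J_\tau$, and those
with this fixed $g$ now suffice. So $J_\tau=b_g\bfT_\tau$.

By Theorem \ref{main}, that lemma fails for some $\tau$ in each example of section
\ref{examples}. The point is that the functionals $\ov\lambda$ belonging to $\tau$
all agree, but need not span the dual of $J_\tau/\fm J_\tau$. A model for this is
the non-principal ideal generated by $(p,p)$ and $(0,p^2)$ in the ring
$\{(x,y)\in\bfZ_p^2:x\equiv y\bmod p^2\}$.
\end{rem}

\section{$F=\bfQ$}\label{FQ}

Now let $F=\bfQ$, $\tilde\psi(-1)=(-1)^k$ and $(k,\psi)\ne(2,1)$. Let $N$ be the
conductor of $\psi$, let $\Sigma_0$ be the set of primes dividing $Np$, and let $M$
be the product of the primes in $\Sigma-\Sigma_0$. We assume that $NM\mid\fN$, and
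that $M>1$ if $(k,\psi)=(p-1,1)$. Put
\[
\eta=\frac{B_{k,\tilde\psi}}{2k}\prod_{\ell\mid M}\bigl(1-\tilde\psi(\ell)\ell^k\bigr).
\]
The Bernoulli number is integral unless $(k,\psi)=(p-1,1)$, when it has $p$-adic
valuation $-1$. So $\eta\in\Oo$ in all cases.

The next two bounds correspond to \cite[Propositions 5.2 and 5.6]{BK19}. For the
first we lift a cusp form modulo $\eta$, in the spirit of \cite{DF14} and
\cite{BM18}. For the second we follow the route taken in \cite{BK19}.

\begin{prop}\label{cong}
One has $\#\bfT/J\ge\#\Oo/\eta$. In particular $\bfT\ne0$ if $\eta$ is not a unit.
\end{prop}

\begin{proof}
Let $E_k=-B_{k,\tilde\psi}/2k+\sum_{m\ge1}\sum_{r\mid m}\tilde\psi(r)r^{k-1}q^m$.
This is a multiple of $\sum_{u,v}\tilde\psi^{-1}(v)(Nuz+v)^{-k}$, summed in the
usual order if $k=2$ \cite[\S\S4.5--4.6]{DS05}. By M\"obius inversion,
\[
\mE(z)=\sum_{r\mid M}\mu(r)\tilde\psi(r)r^kE_k(rz)
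\quad\text{is a multiple of}\quad
\sum_{\substack{u,v\\(v,NM)=1}}\frac{\tilde\psi^{-1}(v)}{(NMuz+v)^k}.
\]
So $\mE$ vanishes at the cusps that are not $\Gamma_0(NM)$-equivalent to $\infty$.
At the other cusps its constant term is $\eta$ times a root of unity. By the
$q$-expansion principle, $\mE\bmod\eta$ is a cusp form over $\Oo/\eta$ in the sense
of Katz.

Cusp forms of weight $k\ge2$ on $\Gamma_1(NM)$ lift from $\Oo/\eta$ to $\Oo$ if
$NM\ge5$ or $p\ge5$ (\cite[\S12.3]{DI95}, \cite[Lemma 1.9]{Edi97}). This applies
here, since $p=3$ forces $k=2$ and $N\ge5$. The group $(\bfZ/NM)^\times$ has order
prime to $p$, so we may project a lift to the $\tilde\psi$-eigenspace. We obtain a
cusp form $h\equiv\mE\pmod\eta$ with character $\tilde\psi$. Now $a_1(\mE)=1$ and
$T_\ell\mE=(1+\tilde\psi(\ell)\ell^{k-1})\mE$ for $\ell\notin\Sigma$. Hence
$T\mapsto a_1(Th)$ induces a surjection $\bfT/J\to\Oo/\eta$.
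\end{proof}

\begin{prop}\label{sel}
For any $E$ containing the values of $\tilde\psi$ one has
$\#H^1_\Sigma(\bfQ,W)\le\#\Oo/\eta$, with equality if $M=1$.
\end{prop}

\begin{proof}
There is an exact sequence
\begin{equation}\label{loc}
0\to H^1_{\Sigma_0}(\bfQ,W)\to H^1_\Sigma(\bfQ,W)\to
\bigoplus_{\ell\mid M}H^1(I_\ell,W)^{\Frob_\ell},
\end{equation}
and the summand at $\ell$ is
$W(-1)^{\Frob_\ell}\cong\Oo/(1-\tilde\psi(\ell)\ell^k)$. We have $W^{I_p}=0$, and
$H^1(I_q,W)=0$ for $q\mid N$. So the first term consists of the everywhere
unramified classes. By restriction it is $\Hom_{G_\bfQ}(X_\infty,W)$, where
$X_\infty$ is the unramified Iwasawa module of the field cut out by $\tilde\psi$
and $\epsilon$.

Suppose $(k,\psi)\ne(p-1,1)$. The $\chi^{-1}$-part of $X_\infty$ has no non-zero
finite submodule, and its characteristic ideal is given by
$L_p(s,\tilde\psi\omega^k)$, by the theorem of Mazur and Wiles
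\cite[pp.~193, 214]{MW84}. Specializing at $s=1-k$ gives
$\#H^1_{\Sigma_0}(\bfQ,W)=\#\Oo/B_{k,\tilde\psi}$, which proves the claim.

Suppose $(k,\psi)=(p-1,1)$. We may take $\Oo=\bfZ_p$. Here $\chi^{-1}=\ov\epsilon$,
so the first term of \eqref{loc} vanishes by Kummer theory and \eqref{tors}. It is
enough to show that the last map is not onto. The cocycle $(\epsilon^k-1)/p$, with
values in $\bfZ_p(k)$, has non-zero class in
$H^1_{\rm ur}(\bfQ_\ell,\bfZ_p(k))=\bfZ_p/(\ell^k-1)$ for each $\ell\mid M$. By
local duality it defines a non-zero functional on the direct sum. By global
reciprocity this functional kills the image of $H^1_\Sigma(\bfQ,W)$.
\end{proof}

\begin{cor}\label{overQ}
In the setting of this section {\rm(A)} holds. Thus {\rm(B)} and {\rm(C)} alone
imply the conclusions of Theorem \ref{main}. \qed
\end{cor}

\section{Counterexamples}\label{examples}

In this section $F=\bfQ$ and $p=5$. In both examples $\eta$ is a non-unit, so
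$\bfT\ne0$, and (A) holds by Corollary \ref{overQ}. We will check that (B) holds,
that $n=2$ and that $\#\Tmod\le2$. Hypothesis (C) then follows from Proposition
\ref{count1}.

\subsection{Level $42$}

\begin{thm}\label{ex1}
Let $k=4$, $\psi=1$, $\Sigma=\{2,3,5,7\}$ and $\fN=42$. Then {\rm(A)}, {\rm(B)} and
{\rm(C)} hold, but $\#\Tmod\le n=2$.
\end{thm}

\begin{proof}
Here $\eta=12000$ and $\chi=\ov\epsilon^3$. The Tate dual of $\chi$ is the
character of $\bfQ(\sqrt5)$. This field has class number one and no prime of
$\Sigma$ splits in it, so $H^2(G_\Sigma,\chi)=0$ by Poitou--Tate duality. The
global Euler characteristic formula gives $\dim H^1(G_\Sigma,\chi)=1$. The Selmer
subgroup is non-zero by Proposition \ref{gma}, so (B) holds.

As $\chi^{-1}=\ov\epsilon$, the space $H$ is spanned by the Kummer classes of those
$x=2^a3^b7^c$ that are fifth powers in $\bfQ_5$. This condition means
$x^4\equiv1\pmod{25}$. So the classes of $7$ and $18$ form a basis, and $n=2$.

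Suppose that some $\lambda$ comes from a newform of level $42$, with Atkin--Lehner
signs $w_\ell$. For $\ell\mid42$ the eigenvalues of $\rho_\lambda(\Frob_\ell)$ are
$-w_\ell\ell$ and $-w_\ell\ell^2$. Their sum is $1+\ell^3$ modulo $5$, and
$\ell^2\equiv-1\pmod 5$, so $w_2=w_3=w_7=1$. But neither of the two newforms of
weight $4$ and level $42$ has these signs \cite[space 42.4.a]{LMFDB}. Hence every
$\tau_\lambda$ is unramified at one of $2$, $3$, $7$. The only such lines in $H$
are those of $7$ and of $18$.
\end{proof}

\subsection{A family in weight two}
The previous example has $k=p-1$ and three auxiliary primes. We now show that
neither feature is responsible for the failure.

Let $k=2$ and let $\psi$ be the character of $K=\bfQ(\sqrt{26})$, so that $N=104$
and $\Sigma_0=\{2,5,13\}$. Put $\theta=\tilde\chi\epsilon=\tilde\psi\epsilon^2$.
Its reduction $\ov\theta$ is the character of $K'=\bfQ(\sqrt{130})$, and
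\[
\chi=\psi\ov\epsilon,\qquad\chi^{-1}=\ov\theta\,\ov\epsilon .
\]
We need two numerical facts. First, $K$ and $K'$ have class numbers $2$ and $4$.
Second, Siegel's formula (see \cite{Zag76}) gives
\[
B_{2,\tilde\psi}=24\,\zeta_K(-1)=\frac{24}{60}\sum_{|j|\le5}\sigma_1(26-j^2)
=\frac{24}{60}\cdot250=100 .
\]
Since $\psi$ is ramified at $2$ and $13$, all its Tate twists have vanishing local
cohomology at these primes.

By Kummer theory, $H^1(G_\Sigma,\chi)$ and $H^1(G_\Sigma,\chi^{-1})$ are the minus
parts of the $\Sigma$-units of $K$ and of $K'$, tensored with $\bfF$. Each has
dimension one more than the number of primes of $\Sigma$ that split in the
respective field. For $\chi$ the Fontaine--Laffaille condition is finite flatness,
which asks that the class be represented by a unit locally above $5$. This has two
consequences.
\begin{itemize}
\item Hypothesis (B) holds if no prime of $\Sigma-\{5\}$ splits in $K$.
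\item The space $H_0:=H^1(G_{\Sigma_0},\chi^{-1})$ is a line.
\end{itemize}

\begin{lemma}\label{xi}
There is a class $\xi\in H^1(G_{\Sigma_0},(\bfZ/25)(\theta))$ whose reduction
$\ov\xi$ modulo $5$ is non-trivial on $D_5$.
\end{lemma}

\begin{proof}
Take $\Oo=\bfZ_5$. The group $H^1_{\Sigma_0}(\bfQ,W)$ has order $25$ by Proposition
\ref{sel}, and it is cyclic because its $5$-torsion lies in $H_0$. It consists of
the classes that are trivial at every $v\in\Sigma_0$, and $W^{D_v}=0$ for these
$v$. So Poitou--Tate duality gives
$H^2(G_{\Sigma_0},\bfZ_5(\theta))\cong\bfZ/25$. The connecting map from
$H^1(G_{\Sigma_0},(\bfZ/25)(\theta))$ to this group is therefore onto. Let $\xi$
map to a generator. Then $5\xi\ne0$, so $\ov\xi\ne0$. If $\ov\xi$ were trivial on
$D_5$, it would cut out an unramified cyclic extension of $K'$ of degree $5$.
\end{proof}

On the kernel of $\theta\bmod25$ we regard $\xi$ as a homomorphism to $\bfZ/25$.
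For an eigensystem $\lambda$ put
\[
u_\lambda(g)=\tr\rho_\lambda(g)-1-\tilde\chi(g).
\]
These values generate $\lambda(J)$. By Proposition \ref{cong} there is an
eigensystem $\lambda_0$ for $\Sigma=\Sigma_0$ and $\fN=104$. Fix one, and write
$\pi=\pi_{\lambda_0}$.

\begin{lemma}\label{cheb}
There is a set of primes $\ell$ of positive density for which
\begin{itemize}
\item[(i)] $\psi(\ell)=-1$ and $\ell\equiv7\pmod{25}$, so that
$\theta(\Frob_\ell)\equiv1\pmod{25}$;
\item[(ii)] $\xi(\Frob_\ell)$ has order exactly $5$;
\item[(iii)] $u_{\lambda_0}(\Frob_\ell)\in\pi\Oo^\times$.
\end{itemize}
\end{lemma}

\begin{proof}
These are open, conjugation-invariant conditions on an element of $G_{\Sigma_0}$.
By the Chebotarev density theorem it suffices to satisfy them with one element.

Let $L=K(\mu_{25})$. The abelian group $\Gal(L/\bfQ)$ has no cohomology with
coefficients in a non-trivial character. Hence non-zero classes with coefficients
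in $\chi$, $\chi^{-1}$ or $\ov\theta$ restrict to non-zero homomorphisms on $G_L$.
In particular $\xi(G_L)=\bfZ/25$.

In this proof let $a_g,b_g,c_g,d_g$ denote the entries of $\rho_{\lambda_0}$ in the
basis of Proposition \ref{gma}. Modulo $\varpi$, the functions $b/\pi$ and $c$ are
non-zero homomorphisms $G_L\to\bfF$. They are linearly independent, because
conjugation acts on them through the distinct characters $\chi^{-1}$ and $\chi$. So
there are $x,y\in G_L$ with $\delta:=b_xc_y-b_yc_x\in\pi\Oo^\times$. On $G_L$ we
have $a\equiv d\equiv1\pmod\varpi$, and therefore
\[
\rho_{\lambda_0}(xy)-\rho_{\lambda_0}(yx)\in
\begin{bmatrix}\delta&\varpi\pi\Oo\\ \varpi\Oo&-\delta\end{bmatrix}.
\]
Choose $g$ satisfying (i), and multiply it by an element of $G_L$ so that
$\xi(gxy)=5$. Then both $gxy$ and $gyx$ satisfy (i) and (ii). Moreover
\[
u_{\lambda_0}(gxy)-u_{\lambda_0}(gyx)\equiv(a_g-d_g)\delta\equiv8\delta
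\pmod{\varpi\pi},
\]
so at least one of them satisfies (iii).
\end{proof}

\begin{thm}\label{ex2}
Let $\ell$ be as in Lemma \ref{cheb}, let $\Sigma=\{2,5,13,\ell\}$, and let
$\fN=104\ell^m$ with any $m\ge1$. Then {\rm(A)}, {\rm(B)} and {\rm(C)} hold, but
$\#\Tmod\le n=2$.
\end{thm}

\begin{proof}
By (i) the prime $\ell$ is inert in $K$ and split in $K'$. So (B) holds and
$\dim H^1(G_\Sigma,\chi^{-1})=2$. Let $\phi\in D_\ell$ be a Frobenius element.

Let $\fa\subset\Oo$ be an ideal containing $25$, and let
$x\in H^1(G_\Sigma,(\Oo/\fa)(\tilde\chi^{-1}))$. By (i) the restriction of $x$ to
$D_\ell$ lies in $H^1(\bfQ_\ell,(\Oo/\fa)(1))=\bfQ_\ell^\times\otimes\Oo/\fa$. Its
valuation $v(x)\in\Oo/\fa$ vanishes exactly when $x$ is unramified at $\ell$. The
local invariants of $x\cup\xi$ sum to zero, and only $5$ and $\ell$ contribute.
Since $\xi$ is unramified at $\ell$, this says
\begin{equation}\label{rec}
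\inv_5(x\cup\xi)=\pm\,v(x)\,\xi(\phi)\quad\text{in }\Oo/\fa .
\end{equation}
For $\fa=\varpi\Oo$ the right side vanishes by (ii). The space
$H^1(\bfQ_5,\chi^{-1})$ is one-dimensional, and it pairs non-trivially with
$\ov\xi$ by Lemma \ref{xi} and local duality. So every $x$ is trivial on $D_5$.
This proves $n=2$.

Put $y=\tr\rho(\phi)-1-\tilde\chi(\phi)\in J$. The eigensystem $\lambda_0$ also
occurs in level $\fN$, and $\ov{\lambda_0}(y)\ne0$ by (iii). So $y$ is non-zero in
$J/\fm J$, which has dimension $2$ by Proposition \ref{count1}. By Lemma
\ref{lines}, all $\lambda$ with $\ov\lambda(y)=0$ therefore give one and the same
line in $H$. It remains to show that every $\lambda$ with $\ov\lambda(y)\ne0$ gives
the line $H_0$, that is, that $\tau_\lambda$ is unramified at $\ell$.

We may assume that $\rho_\lambda$ is ramified at $\ell$. The group
$\rho_\lambda(I_\ell)$ is pro-$5$, because $\tau_\lambda(I_\ell)$ is unipotent. So
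it has a topological generator $s\ne1$, which $\rho_\lambda(\phi)$ conjugates to
$s^\ell$. The eigenvalues of $s$ are then $(\ell^2-1)$-th roots of unity congruent
to $1$. As $5\nmid\ell^2-1$, the matrix $s$ is unipotent. It follows that
$\rho_\lambda(\phi)$ has eigenvalues $\beta$ and $\ell\beta$ for some $\beta$. Its
determinant is $-\ell$, so $\beta^2=-1$ and $\beta\equiv\pm7\pmod{25}$. Hence
\[
\lambda(y)=(1+\ell)\beta-1+\ell\equiv\pm56+6\equiv12\text{ or }0\pmod{25}.
\]
Since $\lambda(y)$ is not a unit, it lies in $25\Oo$.

The assumption $\ov\lambda(y)\ne0$ means that $\lambda(y)$ generates $\lambda(J)$.
Thus $\pi_\lambda\in25\Oo$, and $\lambda/\pi_\lambda$ induces a map
$J/J^2\to\Oo/25$. Apply it to the cocycle $\tilde\chi(g)^{-1}b_g$ of Proposition
\ref{gma}. We get a class $x\in H^1(G_\Sigma,(\Oo/25)(\tilde\chi^{-1}))$ that is
trivial on $D_5$ and reduces to the class of $\tau_\lambda$. Now \eqref{rec} and
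(ii) give $5v(x)=0$ in $\Oo/25$. So $v(x)\equiv0\pmod\varpi$, and $\tau_\lambda$ is
unramified at $\ell$.
\end{proof}

Here $\Sigma$ consists of $p$, the primes dividing $N$ and one further prime
$\ell$, and the level is $N\ell^m$. This is the setting of
\cite[Corollary 5.8]{BK19}, so that corollary fails as well, whichever exponent $m$
is used in it.

\begin{thebibliography}{dSRS97}

\bibitem[BC09]{BC09} J.~Bella\"iche and G.~Chenevier, \emph{Families of Galois
representations and Selmer groups}, Ast\'erisque \textbf{324} (2009).

\bibitem[BK90]{BK90} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers
of motives}, The Grothendieck Festschrift, Vol.~I, Birkh\"auser, 1990, 333--400.

\bibitem[BK15]{BK15} T.~Berger and K.~Klosin, \emph{On lifting and modularity of
reducible residual Galois representations over imaginary quadratic fields}, Int.
Math. Res. Not. (2015), no.~20, 10525--10562.

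\bibitem[BK19]{BK19} T.~Berger and K.~Klosin, \emph{Modularity of residual Galois
extensions and the Eisenstein ideal}, Trans. Amer. Math. Soc. \textbf{372} (2019),
8043--8065; arXiv:1810.07808.

\bibitem[BKK14]{BKK14} T.~Berger, K.~Klosin and K.~Kramer, \emph{On higher
congruences between automorphic forms}, Math. Res. Lett. \textbf{21} (2014),
71--82.

\bibitem[BM18]{BM18} N.~Billerey and R.~Menares, \emph{Strong modularity of
reducible Galois representations}, Trans. Amer. Math. Soc. \textbf{370} (2018),
967--986.

\bibitem[CE05]{CE05} F.~Calegari and M.~Emerton, \emph{On the ramification of Hecke
algebras at Eisenstein primes}, Invent. Math. \textbf{160} (2005), 97--144.

\bibitem[CHT08]{CHT08} L.~Clozel, M.~Harris and R.~Taylor, \emph{Automorphy for
some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math.
IH\'ES \textbf{108} (2008), 1--181.

\bibitem[Deo21]{Deo} S.~V. Deo, \emph{The Eisenstein ideal of weight $k$ and ranks
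of Hecke algebras}, arXiv:2106.04551.

\bibitem[DF14]{DF14} N.~Dummigan and D.~Fretwell, \emph{Ramanujan-style congruences
of local origin}, J. Number Theory \textbf{143} (2014), 248--261.

\bibitem[DI95]{DI95} F.~Diamond and J.~Im, \emph{Modular forms and modular curves},
Seminar on Fermat's Last Theorem, CMS Conf. Proc. \textbf{17}, 1995, 39--133.

\bibitem[DS05]{DS05} F.~Diamond and J.~Shurman, \emph{A first course in modular
forms}, Graduate Texts in Mathematics \textbf{228}, Springer, 2005.

\bibitem[dSRS97]{dSRS97} B.~de Smit, K.~Rubin and R.~Schoof, \emph{Criteria for
complete intersections}, Modular forms and Fermat's last theorem, Springer, 1997,
343--356.

\bibitem[Edi97]{Edi97} B.~Edixhoven, \emph{Serre's conjecture}, Modular forms and
Fermat's last theorem, Springer, 1997, 209--242.

\bibitem[FL82]{FL82} J.-M. Fontaine and G.~Laffaille, \emph{Construction de
repr\'esentations $p$-adiques}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15}
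(1982), 547--608.

\bibitem[Lip71]{Lip71} J.~Lipman, \emph{Stable ideals and Arf rings}, Amer. J.
Math. \textbf{93} (1971), 649--685.

\bibitem[LMFDB]{LMFDB} The LMFDB Collaboration, \emph{The $L$-functions and modular
forms database},
\url{https://www.lmfdb.org/ModularForm/GL2/Q/holomorphic/42/4/a/}.

\bibitem[MW84]{MW84} B.~Mazur and A.~Wiles, \emph{Class fields of abelian
extensions of $\bfQ$}, Invent. Math. \textbf{76} (1984), 179--330.

\bibitem[Rib76]{Rib76} K.~Ribet, \emph{A modular construction of unramified
$p$-extensions of $\bfQ(\mu_p)$}, Invent. Math. \textbf{34} (1976), 151--162.

\bibitem[SW97]{SW97} C.~Skinner and A.~Wiles, \emph{Ordinary representations and
modular forms}, Proc. Nat. Acad. Sci. U.S.A. \textbf{94} (1997), 10520--10527.

\bibitem[WWE20]{WWE20} P.~Wake and C.~Wang-Erickson, \emph{The rank of Mazur's
Eisenstein ideal}, Duke Math. J. \textbf{169} (2020), 31--115.

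\bibitem[WWE21]{WWE21} P.~Wake and C.~Wang-Erickson, \emph{The Eisenstein ideal
with squarefree level}, Adv. Math. \textbf{380} (2021); arXiv:1804.06400.

\bibitem[Zag76]{Zag76} D.~Zagier, \emph{On the values at negative integers of the
zeta-function of a real quadratic field}, Enseign. Math. (2) \textbf{22} (1976),
55--95.

\end{thebibliography}
\end{document}
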